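\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}

\title{Grafting, length and area, and Fuchsian holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tanigawa proved that grafting along an integral measured lamination is
a real analytic homeomorphism of Teichm\"uller space. We give a short
proof, valid for a multicurve with arbitrary positive weights. The main
point is that two metrics grafted along the same weighted multicurve
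coincide as soon as they are conformal. This follows from a comparison
of their areas and Green's formula.
\end{abstract}

\maketitle

\section{Introduction}

A projective structure on a closed oriented surface of genus $g\ge2$ is
an atlas whose charts take values in the Riemann sphere and differ by
M\"obius transformations. A hyperbolic structure $X$ is one example.
Others are obtained by grafting: one cuts $X$ along disjoint simple
closed geodesics $\gamma_k$ and inserts flat cylinders of heights
$\theta_k$. For fixed $\mu=\sum\theta_k\gamma_k$, the complex structure
of the result defines a map $\gr_\mu$ from the Teichm\"uller space $T_g$
to itself. When the heights are multiples of $2\pi$, one calls $\mu$
integral, and the holonomy remains Fuchsian (see Maskit \cite{Ma},
Hejhal \cite{He} and Goldman \cite{Go}).

Tanigawa \cite[Theorem 3.2]{T} proved that $\gr_\mu$ is a real analytic
homeomorphism for integral $\mu$; see also Gallo \cite{Ga} for one
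curve. Her proof obtains properness from estimates of Minsky and Wolf
on harmonic maps. It obtains local invertibility from Hejhal's theorem
on the holonomy map and the transversality theorem of Faltings \cite{F}.
Dimakis and Wentworth \cite{DW} have recently given a short proof of
that transversality, in every rank, using a Hermitian form on the
tangent space of the moduli space of flat connections. For arbitrary
measured laminations, McMullen \cite{Mc} proved that $\gr_\mu$ is real
analytic, and Scannell and Wolf \cite{SW} proved that it is a
homeomorphism by analyzing harmonic maps between grafted surfaces. In
\cite{T} and \cite{SW}, injectivity is reached indirectly, by showing
that $\gr_\mu$ is a covering map.

Here we prove injectivity directly. Suppose that two grafted metrics
differ by a conformal factor $e^{2v}$. The lengths of the circles in the
flat cylinders bound the integral of $v$ over the hyperbolic part of
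either metric. Adding the two bounds gives $\int|\nabla v|^2\le0$. The
same facts about length and area give properness in a few lines, and
analyticity follows by writing down the Beltrami coefficient. The proof
uses no harmonic maps, no holonomy map and no transversality theorem,
and the weights need not be integral.

The ingredients are classical: the length--area method \cite{A}, and the
energy argument for uniqueness in Liouville's equation. We have not
found them combined in this way in the literature. The grafted metric
is already used as a test metric for extremal length in
\cite[\S3, Remark 2]{T}. For completeness we also prove that the inverse
of $\gr_\mu$ is real analytic. That last step follows the plan of
\cite[\S3]{SW}, with a single harmonic function in place of the harmonic
maps and Fourier series used there.

Section 2 describes the grafted metric and lists the standard facts we
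need. Section 3 contains the theorem and its proof.

\section{Grafting and the Thurston metric}

\subsection{Grafting along a weighted multicurve}
We regard a point of $T_g$ both as a marked Riemann surface and as a
marked hyperbolic surface. A \emph{weighted multicurve} is a finite sum
$\mu=\sum\theta_k\gamma_k$, where $\theta_k>0$ and the $\gamma_k$ are
disjoint, pairwise non-homotopic, essential simple closed curves. It is
an \emph{integral point} if all $\theta_k$ lie in $2\pi\Z$. We write
$l_X(\alpha)$ for the length of the geodesic in the class $\alpha$ on
$X$, and put $l_X(\mu)=\sum\theta_k\,l_X(\gamma_k)$.

A collar of the geodesic $\gamma_k$ on $X$ has coordinates
$x\in\R/l_X(\gamma_k)\Z$ and $|y|<\delta$, in which the metric is
$(dx^2+dy^2)/\cos^2y$. Cut along $y=0$ and insert the flat cylinder
$A_k=(\R/l_X(\gamma_k)\Z)\times[0,\theta_k]$, matching the coordinate
$x$ on both sides. Doing this for every $k$ gives a Riemann surface
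$Y=\gr_\mu(X)$ with a conformal metric $\sigma$, the \emph{Thurston
metric}. Its \emph{flat part} is $A=\bigcup A_k$, and its
\emph{hyperbolic part} $H$ is the closure of $Y\setminus A$. The
enlarged collar $N_k=\{-\delta<y<\theta_k+\delta\}$ has the holomorphic
coordinate $z=x+iy$, and there
\begin{equation}\label{collar}
\sigma=e^{2\phi(y)}(dx^2+dy^2),\qquad
\phi(y)=\begin{cases}
-\log\cos y, & y\le0,\\
0, & 0\le y\le\theta_k,\\
-\log\cos(y-\theta_k), & y\ge\theta_k.
\end{cases}
\end{equation}
Collapsing the vertical segments of $A$ gives a homotopy equivalence
$Y\to X$, which defines the marking of $Y$. The charts $e^z$ on the
$N_k$, together with the hyperbolic charts on $H$, define the projective
structure $\Gr_\mu(X)$ on $Y$.

\begin{lemma}\label{basic}
Put $V_g=4\pi(g-1)$.
\begin{enumerate}
\item[(a)] $\Area_\sigma(H)=V_g$ and $\Area_\sigma(A)=l_X(\mu)$.
\item[(b)] A closed curve on $Y$ in the class $\alpha$ has
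$\sigma$-length at least $l_X(\alpha)$.
\item[(c)] In any holomorphic coordinate $\sigma=e^{2\phi}|dz|^2$, where
$\phi$ is $C^{1,1}$ and $\phi_{xx}+\phi_{yy}=\one_H\,e^{2\phi}$ almost
everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the Gauss--Bonnet formula for $X$. Part (b) holds
because the collapsing map does not increase lengths. In (c), the
regularity is visible in \eqref{collar}, and the equation says that the
curvature is $-1$ on $H$ and $0$ on $A$.
\end{proof}

\subsection{Standard facts on Teichm\"uller space}
We use the following facts, none of which concerns grafting. See
\cite{IT} for (T1) and (T2), \cite{A} for (T3), and \cite[\S3]{Ke} for
(T4).

\begin{enumerate}
\item[(T1)] $T_g$ is a complex manifold homeomorphic to $\R^{6g-6}$.
Locally, the Fuchsian representation uniformizing $X\in T_g$ can be
chosen to depend real analytically on $X$.

\item[(T2)] For $Y\in T_g$, the natural map to $T_g$ from the unit ball
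of $L^\infty$ Beltrami coefficients on $Y$ is holomorphic. A smooth
$\nu$ lies in the kernel of its derivative at $0$ if and only if
$\nu=\bar\partial\xi$ for a smooth vector field $\xi$.

\item[(T3)] The extremal length $E_Y(\alpha)$ of a class $\alpha$ of
essential simple closed curves is the supremum, over conformal metrics
on $Y$, of the squared infimal length of $\alpha$ divided by the area.
It is finite, and a $K$-quasiconformal map changes it by a factor of at
most $K$. Hence it is bounded on compact subsets of $T_g$.

\item[(T4)] A subset of $T_g$ on which $l_X(\alpha)$ is bounded for each
simple closed curve $\alpha$ is relatively compact.
\end{enumerate}

\section{The grafting map}

The first sentence of the following theorem contains
\cite[Theorem 3.2]{T}.

\begin{theorem}\label{main}
For every weighted multicurve $\mu$, and in particular for every
integral point, $\gr_\mu:T_g\to T_g$ is a real analytic homeomorphism.
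Its inverse is also real analytic.
\end{theorem}

Before the proof, we recall the consequence drawn in \cite{T}.

\begin{corollary}
On every $Y\in T_g$, the projective structures with Fuchsian holonomy
correspond bijectively to the integral points, with $\mu=0$ included.
In particular there are infinitely many.
\end{corollary}

\begin{proof}
By Thurston's theorem (see \cite{KT}), every projective structure is
$\Gr_\mu(X)$ for a unique $X\in T_g$ and a unique measured lamination
$\mu$. By Goldman's theorem \cite{Go}, its holonomy is Fuchsian exactly
when $\mu$ is integral. For each such $\mu$, Theorem \ref{main} gives
exactly one $X$ with $\gr_\mu(X)=Y$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.} We show that
\begin{enumerate}
\item $\gr_\mu$ is injective,
\item $\gr_\mu$ is proper, and
\item $\gr_\mu$ is real analytic.
\end{enumerate}
The map is then open by invariance of domain and closed by (2). Since
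$T_g$ is connected, it is a real analytic homeomorphism. The assertion
about the inverse follows from the inverse function theorem and the
additional fact that
\begin{enumerate}
\item[(4)] the derivative of $\gr_\mu$ is injective at every point.
\end{enumerate}

\begin{proof}[Proof of (1)]
Suppose $\gr_\mu(X_1)=\gr_\mu(X_2)=Y$ as marked Riemann surfaces. Then
$Y$ carries two Thurston metrics $\sigma_1$ and
$\sigma_2=e^{2v}\sigma_1$. Denote their area forms by $dV_j$, their
hyperbolic parts by $H^j$ and their flat parts by $A^j$, and put
$L_j=l_{X_j}(\mu)$.

Each horizontal circle in the $k$th cylinder of $A^1$ is in the class
$\gamma_k$. By Lemma \ref{basic}(b), its $\sigma_2$-length
$\int e^v\,dx$ is at least $l_{X_2}(\gamma_k)$. Integrating over the
height and summing over $k$, we get
\[
\int_{A^1}e^v\,dV_1\ \ge\ L_2 .
\]
Now compute the area of $\sigma_2$, using $e^{2v}\ge1+2v$ on $H^1$ and
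$e^{2v}\ge2e^v-1$ on $A^1$. By Lemma \ref{basic}(a),
\[
V_g+L_2=\int_Ye^{2v}\,dV_1\ \ge\
\Bigl(V_g+2\int_{H^1}v\,dV_1\Bigr)+(2L_2-L_1).
\]
This is the first of the following two inequalities. The second is
obtained by exchanging the metrics, which replaces $v$ by $-v$:
\begin{equation}\label{key}
2\int_{H^1}v\,dV_1\le L_1-L_2,\qquad
-2\int_{H^2}v\,dV_2\le L_2-L_1 .
\end{equation}
On the other hand, Lemma \ref{basic}(c) shows that $v$ is $C^{1,1}$ and
\begin{equation}\label{liouville}
(\Delta_{\sigma_1}v)\,dV_1=\one_{H^2}\,dV_2-\one_{H^1}\,dV_1 .
\end{equation}
Multiply by $-v$, integrate by parts, and add the two inequalities
\eqref{key}:
\[
\int_Y|\nabla v|^2\,dV_1
=\int_{H^1}v\,dV_1-\int_{H^2}v\,dV_2\ \le\ 0 .
\]
Hence $v$ is constant. Then \eqref{liouville} reads
$e^{2v}\one_{H^2}=\one_{H^1}$ almost everywhere, so $v=0$. Thus the two
metrics are equal and have the same flat part. The marked hyperbolic
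surface $X_j$ is recovered from $(Y,\sigma_j)$ by collapsing the
segments of the flat part orthogonal to its boundary. Therefore
$X_1=X_2$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $Y=\gr_\mu(X)$ range over a compact subset of $T_g$, and put
$L=l_X(\mu)$. Use $\sigma$ in the definition of extremal length. By
Lemma \ref{basic}(a) and (b), every essential simple closed curve
$\alpha$ satisfies
\begin{equation}\label{ext}
l_X(\alpha)\le\sqrt{E_Y(\alpha)}\,\sqrt{V_g+L}.
\end{equation}
Taking $\alpha=\gamma_k$ and summing with the weights $\theta_k$ gives
$L\le C\sqrt{V_g+L}$, with $C$ independent of $X$ by (T3). So $L$ is
bounded. Then \eqref{ext} bounds each $l_X(\alpha)$, and $X$ stays in a
compact set by (T4). The map is continuous by (3), so it is proper.
\end{proof}

\begin{proof}[Proof of (3)]
Fix $X_0=\HH^2/\Gamma$. By (T1), the nearby points of $T_g$ are
$X_t=\HH^2/\rho_t(\Gamma)$, where $t\in\R^{6g-6}$ is a real analytic
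coordinate, $\rho_t$ is analytic in $t$, and $\rho_0$ is the inclusion.
The ratios $\lambda_k(t)=l_{X_t}(\gamma_k)/l_{X_0}(\gamma_k)$ are
analytic. We first represent $X_t$ by a metric $m_t$ on the fixed
surface $X_0$, depending analytically on $t$, such that
\begin{equation}\label{normal}
m_t=\bigl(\lambda_k(t)^2dx^2+dy^2\bigr)/\cos^2y
\quad\text{near }\gamma_k .
\end{equation}
This is the usual partition of unity argument for deforming a geometric
structure.

Cover $X_0$ by disjoint collars of the $\gamma_k$ and by finitely many
embedded discs whose closures miss the $\gamma_k$. For each member $U$
of the cover, we define a $\rho_t$-equivariant map $f_{U,t}$ from the
preimage of $U$ to $\HH^2$ by prescribing it on one component. For a
disc, take the inclusion. For a collar, the component surrounds the axis
of an element $\gamma_k\in\Gamma$. Take the stretch
$(x,y)\mapsto(\lambda_k(t)x,y)$, followed by an isometry carrying this
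axis to the axis of $\rho_t(\gamma_k)$, chosen analytic in $t$ and equal
to the identity at $t=0$. This map conjugates $\gamma_k$ to
$\rho_t(\gamma_k)$, as equivariance requires.

Let $\{\chi_U\}$ be a smooth partition of unity subordinate to the
cover. In the hyperboloid model of $\HH^2$, let $f_t$ be the sum
$\sum\chi_Uf_{U,t}$, rescaled to lie on the hyperboloid. Then $f_t$ is
equivariant and $f_0$ is the identity. By compactness, for small $t$ it
descends to a local diffeomorphism $X_0\to X_t$. This map respects the
markings, so it is a diffeomorphism. Let $m_t$ be the pullback of the
metric of $X_t$. Near $\gamma_k$ only the collar contributes to the sum,
so \eqref{normal} holds. The formulas are smooth in all variables and
extend holomorphically to small complex $t$, uniformly on a compact
fundamental domain. Hence $t\mapsto m_t$ is analytic in the uniform
norm.

By \eqref{normal}, $\gr_\mu(X_t)$ is represented on the fixed surface
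$Y=\gr_\mu(X_0)$ by the metric $\sigma_t$ which equals $m_t$ on $H$ and
satisfies
\begin{equation}\label{family}
\sigma_t=e^{2\phi(y)}\bigl(\lambda_k(t)^2dx^2+dy^2\bigr)
\quad\text{on }N_k ,
\end{equation}
after decreasing $\delta$ if necessary. The Beltrami coefficient $\nu_t$
of $\sigma_t$ is an analytic function of the coefficients of $\sigma_t$,
so $t\mapsto\nu_t\in L^\infty$ is real analytic. By (T2), so is
$t\mapsto\gr_\mu(X_t)$.
\end{proof}

This proves Tanigawa's theorem. It remains to treat the inverse.

\begin{proof}[Proof of (4)]
Restrict the family just constructed to a line through $t=0$. Write a
dot for the derivative at $0$, and put $\sigma=\sigma_0$. Suppose that
the path $\gr_\mu(X_t)$ has zero velocity at $0$. On $N_k$ the
coefficient $\nu_t$ is the constant $(\lambda_k-1)/(\lambda_k+1)$, so
$\dot\nu$ is smooth on $Y$. By (T2), $\dot\nu=-\bar\partial\xi$ for a
smooth vector field $\xi$. The trace-free parts of $\dot\sigma$ and of
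the Lie derivative $\mathcal L_\xi\sigma$ are
$2e^{2\phi}\operatorname{Re}(\dot\nu\,d\bar z^2)$ and
$2e^{2\phi}\operatorname{Re}(\xi_{\bar z}\,d\bar z^2)$. Hence there is a
function $v$ with
\begin{equation}\label{lin}
\dot\sigma+\mathcal L_\xi\sigma=2v\sigma .
\end{equation}

In the interior of $H$, the left side is the first variation of a family
of metrics of curvature $-1$, namely the pullbacks of $\sigma_t$ by the
flow of $\xi$. The first variation of curvature in the direction
$2v\sigma$ is $2v-\Delta_\sigma v$. So $\Delta_\sigma v=2v$ there.

On $N_k$ write $\xi=a\,\partial_x+b\,\partial_y$. By \eqref{family}, the
three components of \eqref{lin} amount to
\begin{equation}\label{cr}
a_x+\dot\lambda_k=b_y,\qquad a_y=-b_x,\qquad v=b_y+\phi'b .
\end{equation}
The first two equations show that $b$ is harmonic on $N_k$. The third
shows that $v$ is smooth on $H$ up to the boundary. Along $\partial A$
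we have $\phi=\phi'=0$, while $\phi''=1$ from the side of $H$. So on
$\partial A$ we have $v=b_y$ and, from the side of $H$,
$v_y=b_{yy}+b$. If $n=\pm\partial_y$ is the normal pointing out of $A$,
this gives
\[
v\,\partial_nv=b_y\,\partial_nb_y+b\,\partial_nb .
\]
Apply Green's formula to $v$ on $H$, and to the harmonic functions $b_y$
and $b$ on $A$:
\[
\int_H\bigl(|\nabla v|^2+2v^2\bigr)\,dV
=-\int_{\partial A}v\,\partial_nv\,|dx|
=-\int_A\bigl(|\nabla b_y|^2+|\nabla b|^2\bigr)\,dV .
\]
Both sides must vanish. Thus $v=0$ on $H$, and $b$ is constant on each
$A_k$. Being harmonic, $b$ is constant on $N_k$, and $v=\phi'b$ on
$N_k\cap H$ forces $b=0$. Now \eqref{cr} gives $a_y=0$ and
$a_x=-\dot\lambda_k$. Since $a$ is periodic in $x$, it is constant.

So $\xi$ is a constant multiple of $\partial_x$ on each $N_k$, and
$\xi|_H$ descends to a smooth vector field on $X_0$. There \eqref{lin}
becomes $\dot m+\mathcal L_\xi m_0=0$. By (T2), the path $X_t$ has zero
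velocity at $0$.
\end{proof}

\begin{remark}[an alternative proof]
Statements (2), (3) and (4) also imply Theorem \ref{main} without (1),
since a proper local diffeomorphism of $\R^{6g-6}$ to itself is a
diffeomorphism. Thus either of the two applications of Green's formula
is enough for the homeomorphism.
\end{remark}

\begin{remark}[general laminations]
We have treated only laminations supported on closed curves, which
include all integral points. For the extension of Theorem \ref{main} to
arbitrary measured laminations, see \cite{Mc} and \cite{SW}.
\end{remark}

\end{document}
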